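\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\x{\mathbf{x}}

\begin{document}

\title{Random Signs and the Symmetric Moment Problem on a Product of Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detecting entanglement of $n$ qubits from the first two moments of their total spin is a truncated moment problem on a product of $n$ unit balls. Blekherman and Madhusudhana gave a necessary condition and a sufficient condition for solvability, which differ by a factor $1-1/n$. We give a short elementary proof of their theorem. For an explicit convex function $F$ of the moments, we show that $F\leq n$ is necessary and $F\leq n-1$ is sufficient. This strengthens their sufficient condition, and both constants are optimal. The representing measure is supported on the corners of a box inside the ball, with independent random signs along the different axes. We also recover their sum of squares approximation and their linear matrix inequalities of size $2d+2$, where $d$ is the dimension of the ball.
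\end{abstract}

\maketitle

\section{Introduction}

The state of a qubit is specified by its Bloch vector, a point of the unit ball in $\R^3$. A state of $n$ qubits is \textit{separable} if it is a mixture of product states, and \textit{entangled} otherwise. Thus separable states arise from probability measures on a product of $n$ balls. In experiments with many atoms one often knows only the mean and the variance of the total spin along each axis. These data certify entanglement exactly when no measure reproduces them. Blekherman and Madhusudhana \cite{BM} studied this moment problem for balls of any dimension. The purpose of this paper is to give a simpler proof of their main theorem.

\subsection{Problem Statement and Results}

Fix $n\geq 2$ and $d\geq 1$, and put $\theta=\frac{n-1}{n}$. We regard $\x\in\R^{nd}$ as an $n\times d$ matrix with rows $\x_i=(\xi_{i,1},\dots,\xi_{i,d})$. Let $K_n^d$ be the set of $\x$ with $\|\x_i\|\leq 1$ for all $i$. A measure is \textit{symmetric} if it is invariant under permutations of the rows. For $1\leq\alpha\leq d$ let
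$$s_\alpha=\sum_{i}\xi_{i,\alpha},\qquad s_{\alpha\alpha}=\sum_{i\neq j}\xi_{i,\alpha}\xi_{j,\alpha},$$
and write $s(\x)\in\R^{2d}$ for the vector of these values. The \textit{moment cone} $C_{n,d}$ consists of the vectors
$$(z_0,z)=(z_0,z_\alpha,z_{\alpha\alpha})=\int(1,s(\x))\,d\mu,$$
where $\mu$ is a finite symmetric measure on $K_n^d$. The main theorem of \cite{BM} is the following. (We use the numbering of the arXiv version.)

\begin{thm*}[{\cite[Theorems 4.1 and 4.2]{BM}}]
A vector $(z_0,z)$ belongs to $C_{n,d}$ if
\begin{equation}\label{eq:suff}
z_0>0\quad\text{and}\quad\sum_{\alpha=1}^d\max\left\{\frac{z_0z_{\alpha\alpha}}{n},\frac{z_\alpha^2}{n}\right\}\leq\theta^2z_0^2+\sum_{\alpha=1}^d\frac{(n-1)z_0z_{\alpha\alpha}}{n^2}.
\end{equation}
Every nonzero vector in $C_{n,d}$ satisfies
\begin{equation}\label{eq:nec}
z_0>0\quad\text{and}\quad\sum_{\alpha=1}^d\max\left\{\frac{z_0z_{\alpha\alpha}}{n-1},\frac{z_\alpha^2}{n}\right\}\leq z_0^2+\sum_{\alpha=1}^d\frac{z_0z_{\alpha\alpha}}{n}.
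\end{equation}
Each condition is equivalent to the feasibility of a linear matrix inequality (LMI) of size $2d+2$.
\end{thm*}

We deduce it from a sharper statement about the convex function
$$F(z)=\sum_{\alpha=1}^d\max\left\{\frac{z_{\alpha\alpha}}{n-1},\;z_\alpha^2-z_{\alpha\alpha}\right\}.$$

\begin{thm*}[Theorem \ref{thm:main}]
If $(1,z)\in C_{n,d}$, then $F(z)\leq n$. If $F(z)\leq n-1$, then $(1,z)\in C_{n,d}$.
\end{thm*}

The idea is that each prescribed moment involves just one column of $\x$, so the columns interact only through the constraints $\|\x_i\|\leq1$. If all entries of column $\alpha$ are $\pm r_\alpha$, these constraints become the single inequality $\sum r_\alpha^2\leq 1$, whatever the signs are. We can therefore treat the columns one at a time. The summands of $F$ tell us which $r_\alpha$ to take.

The theorem has a counterpart for polynomials. Let $V_{n,d}$ be the space of polynomials
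$$Q=A_0+\sum_{\alpha=1}^d\left(A_\alpha s_\alpha+A_{\alpha\alpha}s_{\alpha\alpha}\right),$$
and let $P_{n,d}$ be the cone of those that are nonnegative on $K_n^d$. Let $\Sigma_{n,d}$ be the cone of $Q\in V_{n,d}$ of the form
\begin{equation}\label{eq:sos}
Q=\sum_j\ell_j^2+\sum_{i=1}^n\lambda_i\left(1-\|\x_i\|^2\right),\qquad \deg\ell_j\leq1,\quad\lambda_i\geq0.
\end{equation}
Finally, let $\Sigma'_{n,d}$ be the cone of $Q\in V_{n,d}$ with $A_0+\theta(Q-A_0)\in\Sigma_{n,d}$. We also reprove the following result of \cite[Section 3]{BM}.

\begin{thm*}[Proposition \ref{prop:sos} and Theorem \ref{thm:approx}]
We have $\Sigma_{n,d}\subseteq P_{n,d}\subseteq\Sigma'_{n,d}$. Each of $\Sigma_{n,d}$ and $\Sigma'_{n,d}$ is described by an LMI of size $2d+2$.
\end{thm*}

The half-degree principle in \cite[Section 2]{BM} is a separate result, which we neither use nor reprove.

\subsection{Relation to previous work on moments and spin squeezing}

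The proof in \cite{BM} begins with polynomials. It computes $\Sigma_{n,d}$ by decomposing the linear polynomials into irreducible $S_n$-modules, and applies the $S$-lemma to pass to an ellipsoid. It then approximates points of the ellipsoid by configurations in $K_n^d$, and controls the error through a coefficient bound from the case $d=1$. The moment inequalities come last, by semidefinite duality and a Schur complement. Our proof of these inequalities uses none of those steps, since it constructs a measure with exactly the required moments.

For $d=3$ the necessary condition is due to T\'oth, Knapp, G\"uhne and Briegel \cite{TKGB1,TKGB2}, and our proof of necessity is a compact form of their argument by convexity and Cauchy--Schwarz. Their work also contains the closest earlier construction of measures \cite[Observation 2]{TKGB2}. They fix the first moments and list the six vertices of the resulting polytope. They realize three vertices exactly and the other three up to a bounded error, and conclude that the inequalities are complete as $n\to\infty$. The two distributions mixed in Lemma \ref{lem:signs} are one-dimensional versions of their states. That lemma is classical in substance: it is a simple consequence of the solution of the two-moment problem on a lattice, which involves the Percus--Yamada condition; see \cite{IKLS}. Fixing magnitudes and randomizing only signs is also familiar from rounding in quadratic optimization \cite{Ye}.

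The step that we have not found in earlier work on this problem is the reduction to $d=1$ through a box chosen from the moments. It removes the need for both a vertex description and an approximation argument.

Section \ref{sec:moments} proves the moment inequalities. Section \ref{sec:sos} deduces the results on sums of squares, and Section \ref{sec:lmi} puts the moment inequalities in matrix form. Section \ref{sec:phys} returns to qubits.

\section{Criteria for Membership in the Moment Cone}\label{sec:moments}

\subsection{The case $d=1$}

We begin with a single column, whose entries have a prescribed absolute value.

\begin{lemma}\label{lem:signs}
Let $a,b\in\R$ and $r\geq0$ satisfy
$$a^2-(n-1)r^2\leq b\leq n(n-1)r^2.$$
Then there is a symmetric probability measure on $\{-r,r\}^n$ with $\E s_1=a$ and $\E s_{11}=b$.
\end{lemma}

\begin{proof}
If $r=0$, then $a=b=0$ and the claim is clear. Otherwise rescale so that $r=1$. The hypothesis now reads
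$$a^2+1\leq b+n\leq n^2.$$
In particular $|a|<n$. Consider two distributions with mean $a$ on the set $\{-n,-n+2,\dots,n\}$. The first is supported on two consecutive points $k\leq a\leq k+2$. Its variance is $(a-k)(k+2-a)\leq1$, so its second moment is at most $a^2+1$. The second is supported on $\{-n,n\}$ and has second moment $n^2$. Some mixture of the two has mean $a$ and second moment $b+n$.

Draw $S$ from this mixture, and then draw a uniformly random vector in $\{-1,1\}^n$ with sum $S$. For this vector $s_1=S$ and $s_{11}=S^2-n$, so the expectations are $a$ and $b$.
\end{proof}

\subsection{General Dimension}

Put $p_\alpha=\sum_i\xi_{i,\alpha}^2$. Then $s_\alpha^2-s_{\alpha\alpha}=p_\alpha$, and the Cauchy--Schwarz inequality $s_\alpha^2\leq np_\alpha$ gives $s_{\alpha\alpha}/(n-1)\leq p_\alpha$. Hence
\begin{equation}\label{eq:key}
F(s(\x))=\sum_{\alpha=1}^dp_\alpha=\sum_{i=1}^n\|\x_i\|^2\qquad\text{for all }\x\in\R^{nd}.
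\end{equation}

\begin{theorem}\label{thm:main}
If $(1,z)\in C_{n,d}$, then $F(z)\leq n$. If $F(z)\leq n-1$, then $(1,z)\in C_{n,d}$.
\end{theorem}

\begin{proof}
If $z=\E s(\x)$ for a random $\x\in K_n^d$, then $F(z)\leq\E F(s(\x))\leq n$ by Jensen's inequality and \eqref{eq:key}.

Now suppose that $F(z)\leq n-1$. Each summand of $F(z)$ is nonnegative, whichever sign $z_{\alpha\alpha}$ has. Write the $\alpha$-th summand as $(n-1)r_\alpha^2$ with $r_\alpha\geq0$. Then
$$\sum_{\alpha=1}^dr_\alpha^2\leq1\qquad\text{and}\qquad z_\alpha^2-(n-1)r_\alpha^2\leq z_{\alpha\alpha}\leq(n-1)^2r_\alpha^2.$$
So Lemma \ref{lem:signs} applies with $(a,b,r)=(z_\alpha,z_{\alpha\alpha},r_\alpha)$. Draw column $\alpha$ of $\x$ from the measure it provides, independently for each $\alpha$. The law of $\x$ is symmetric and $\E s(\x)=z$. Every row has the form $(\pm r_1,\dots,\pm r_d)$, so $\x\in K_n^d$.
\end{proof}

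\begin{cor}\label{cor:BM}
Condition \eqref{eq:suff} implies $(z_0,z)\in C_{n,d}$, and every nonzero vector in $C_{n,d}$ satisfies \eqref{eq:nec}.
\end{cor}

\begin{proof}
A nonzero measure has mass $z_0>0$, so by homogeneity we may take $z_0=1$ in both claims. Multiply \eqref{eq:nec} by $n$ and subtract $z_{\alpha\alpha}$ inside the $\alpha$-th maximum. The inequality becomes $F(z)\leq n$, which proves the second claim.

Condition \eqref{eq:suff} is \eqref{eq:nec} with $\theta z_0$ in place of $z_0$, so it says that $F(z/\theta)\leq n$. Since $F$ is convex and $F(0)=0$, we get $F(z)\leq\theta F(z/\theta)\leq n-1$, and Theorem \ref{thm:main} applies.
\end{proof}

This completes the proof of the moment inequalities. The next two remarks are not needed later.

\begin{remark}\label{rem:sharp}
Both constants in Theorem \ref{thm:main} are optimal for all $n$ and $d$. By \eqref{eq:key}, any measure carried by unit vectors all equal to one fixed vector has $F=n$. For the other constant, choose $a\in\{0,1\}$ with $n-a$ odd. The polynomial
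$$s_{11}-2as_1+a^2+n-1$$
equals $(s_1-a)^2-1\geq0$ on $\{-1,1\}^n$. It is affine in each variable, so it is nonnegative on $[-1,1]^n$. Given $t>n-1$, let $z_1=a$, $z_{11}=a^2-t$, and let the other coordinates of $z$ vanish. Then $F(z)=t$. A representing measure would give the polynomial the negative integral $n-1-t$, so $(1,z)\notin C_{n,d}$.
\end{remark}

\begin{remark}
The condition $F(z)\leq n-1$ covers strictly more vectors than \eqref{eq:suff}. For $z=s(\mathbf v,\dots,\mathbf v)$ it holds when $\|\mathbf v\|^2\leq1-\frac1n$, whereas \eqref{eq:suff} requires $\|\mathbf v\|^2\leq\frac{(n-1)^2}{n(2n-1)}<\frac12$.
\end{remark}

\section{Nonnegative Polynomials and Sums of Squares}\label{sec:sos}

Let $g=1-\frac1n\sum_i\|\x_i\|^2$. For a coefficient vector $A=(A_0,A_\alpha,A_{\alpha\alpha})$ and $c\in\R$, define
$$G(A,c)=\begin{bmatrix}
A_0-c&\frac{\sqrt n}{2}A_1&\cdots&\frac{\sqrt n}{2}A_d\\
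\frac{\sqrt n}{2}A_1&(n-1)A_{11}+\frac cn&&0\\
\vdots&&\ddots&\\
\frac{\sqrt n}{2}A_d&0&&(n-1)A_{dd}+\frac cn
\end{bmatrix},$$
$$M(A,c)=G(A,c)\oplus\operatorname{diag}(c-nA_{11},\dots,c-nA_{dd},\,c).$$
This is the matrix of size $2d+2$ from \cite[Section 4.1]{BM}.

\begin{prop}\label{prop:sos}
For $Q\in V_{n,d}$ with coefficient vector $A$, the following are equivalent:
\begin{enumerate}
\item[(a)] $Q\in\Sigma_{n,d}$;
\item[(b)] $Q-cg\geq0$ on $\R^{nd}$ for some $c\geq0$;
\item[(c)] $M(A,c)\succeq0$ for some $c\in\R$.
\end{enumerate}
Replacing $A_0$ by $A_0/\theta$ in \textup{(c)} gives an LMI for $\Sigma'_{n,d}$.
\end{prop}

\begin{proof}
Averaging \eqref{eq:sos} over permutations of the rows gives (b) with $c=\sum\lambda_i$. Conversely (b) implies (a), because a nonnegative quadratic polynomial is a sum of squares of polynomials of degree at most one.

Put $u_\alpha=s_\alpha/\sqrt n$ and $v_\alpha=\frac1n\sum_i(\xi_{i,\alpha}-s_\alpha/n)^2$. Then $p_\alpha=u_\alpha^2+nv_\alpha$ and $s_{\alpha\alpha}=(n-1)u_\alpha^2-nv_\alpha$, so
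$$Q-cg=(1,u)\,G(A,c)\,(1,u)^T+\sum_{\alpha=1}^d(c-nA_{\alpha\alpha})v_\alpha.$$
The mean and variance of each column can be prescribed freely, so $(u,v)$ ranges over all of $\R^d\times[0,\infty)^d$. Thus $Q-cg\geq0$ on $\R^{nd}$ exactly when $G(A,c)\succeq0$ and $c\geq nA_{\alpha\alpha}$ for all $\alpha$. This shows that (b) and (c) are equivalent. The last claim follows on dividing $A_0+\theta(Q-A_0)$ by $\theta$.
\end{proof}

We use Lagrange duality for a single convex constraint \cite[Theorem 28.2]{Roc}: if $f,h:\R^m\to\R$ are convex, $h<0$ at some point, and $f\geq0$ wherever $h\leq0$, then $f+ch\geq0$ on $\R^m$ for some $c\geq0$.

\begin{theorem}\label{thm:approx}
$\Sigma_{n,d}\subseteq P_{n,d}\subseteq\Sigma'_{n,d}$.
\end{theorem}

\begin{proof}
The first inclusion is clear from \eqref{eq:sos}. Let $Q\in P_{n,d}$, and write $Q=A_0+L(s(\x))$ with $L$ linear. If $F(z)\leq n$, then $F(\theta z)\leq n-1$, so $(1,\theta z)\in C_{n,d}$ by Theorem \ref{thm:main}. Integrating $Q$ against a representing measure gives $A_0+\theta L(z)\geq0$. Since $F(0)<n$, Lagrange duality provides $c\geq0$ with
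$$A_0+\theta L(z)\geq c\left(1-F(z)/n\right)\qquad\text{for all }z\in\R^{2d}.$$
Substitute $z=s(\x)$. By \eqref{eq:key} we obtain $A_0+\theta(Q-A_0)\geq cg$ on $\R^{nd}$, and Proposition \ref{prop:sos} shows that $Q\in\Sigma'_{n,d}$.
\end{proof}

\section{Linear Matrix Inequalities for Moments}\label{sec:lmi}

It remains to express \eqref{eq:suff} and \eqref{eq:nec} in matrix form. We obtain the same LMIs as \cite[Theorem 4.1]{BM}. Write
$$M(A,c)=cD+A_0M_0+\sum_{\alpha=1}^d\left(A_\alpha M_\alpha+A_{\alpha\alpha}M_{\alpha\alpha}\right),$$
and consider the following system for a symmetric matrix $X$ of size $2d+2$, with the trace inner product:
\begin{equation}\label{eq:lmi}
X\succeq0,\quad\langle D,X\rangle=0,\quad\langle M_0,X\rangle=z_0,\quad\langle M_\alpha,X\rangle=z_\alpha,\quad\langle M_{\alpha\alpha},X\rangle=z_{\alpha\alpha}.
\end{equation}

\begin{theorem}\label{thm:lmi}
A nonzero vector $(z_0,z)$ satisfies \eqref{eq:nec} if and only if \eqref{eq:lmi} is feasible. It satisfies \eqref{eq:suff} if and only if \eqref{eq:lmi} is feasible with $\theta z_0$ in place of $z_0$.
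\end{theorem}

\begin{proof}
The second claim is the first applied to $(\theta z_0,z)$. For the first, index the rows of $X$ from $0$, and denote its diagonal by $(x_0,x_1,\dots,x_d,y_1,\dots,y_d,w)$. The equations in \eqref{eq:lmi} are
$$x_0=z_0,\qquad\sqrt n\,X_{0\alpha}=z_\alpha,\qquad(n-1)x_\alpha-ny_\alpha=z_{\alpha\alpha},\qquad w+\sum_{\alpha=1}^d\left(\frac{x_\alpha}{n}+y_\alpha\right)=z_0.$$
If $X\succeq0$ and $z_0\leq0$, they force the diagonal to vanish, so $X=0$ and $(z_0,z)=0$. We may therefore assume $z_0=1$. The solutions of the last two groups of equations are parametrized by $t_\alpha=x_\alpha+ny_\alpha\in\R$:
$$nx_\alpha=t_\alpha+z_{\alpha\alpha},\qquad n^2y_\alpha=(n-1)t_\alpha-z_{\alpha\alpha},\qquad nw=n-\sum_{\alpha=1}^dt_\alpha.$$

A matrix $X\succeq0$ with this diagonal and with $X_{0\alpha}=z_\alpha/\sqrt n$ exists exactly when $nx_\alpha\geq z_\alpha^2$, $y_\alpha\geq0$ and $w\geq0$. These conditions are necessary by the principal minors of sizes one and two. If they hold, add a nonnegative diagonal matrix to $qq^T$, where $q=(1,z_1/\sqrt n,\dots,z_d/\sqrt n,0,\dots,0)^T$. In terms of $t$ the conditions read
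$$t_\alpha\geq z_\alpha^2-z_{\alpha\alpha},\qquad t_\alpha\geq\frac{z_{\alpha\alpha}}{n-1},\qquad\sum_{\alpha=1}^dt_\alpha\leq n.$$
They can be met exactly when $F(z)\leq n$, which is \eqref{eq:nec}.
\end{proof}

Corollary \ref{cor:BM} and Theorem \ref{thm:lmi} together give the theorem of \cite{BM} stated in the Introduction.

\section{A Physical Example}\label{sec:phys}

Let $d=3$, and let $J_\alpha=\frac12\sum_i\sigma_\alpha^{(i)}$ be the components of the total spin of $n$ qubits, where $\sigma_\alpha^{(i)}$ are the Pauli matrices of the $i$-th qubit. In the product state with Bloch vectors $\x_i$ we have $2\langle J_\alpha\rangle=s_\alpha$ and $4\langle J_\alpha^2\rangle-n=s_{\alpha\alpha}$. For an arbitrary state we accordingly put $z_\alpha=2\langle J_\alpha\rangle$ and $z_{\alpha\alpha}=4\langle J_\alpha^2\rangle-n$. With $(\Delta J_\alpha)^2=\langle J_\alpha^2\rangle-\langle J_\alpha\rangle^2$, this gives
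$$F=\sum_{\alpha=1}^3\max\left\{\frac{4\langle J_\alpha^2\rangle-n}{n-1},\;n-4(\Delta J_\alpha)^2\right\}.$$
The eight ways of choosing an entry from each maximum turn $F\leq n$ into the eight spin squeezing inequalities of \cite{TKGB1}. A state with $F>n$ is entangled. If $F\leq n-1$, the proof of Theorem \ref{thm:main} produces a separable, permutation invariant state with the same six moments. It is a mixture of products of at most eight single-qubit states, with Bloch vectors $(\pm r_1,\pm r_2,\pm r_3)$.

\end{document}
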